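# The optimal complexity of geodesic spanners in polygonal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed integer $t\ge1$ and $\varepsilon\in(0,1)$, any $n$ sites in a polygonal domain with $m$ vertices have a $(t+\varepsilon)$-spanner whose links are shortest paths with $O(n+m\min\{m,n\}^{2/t})$ segments in total. The domain may have any number of holes. The bound is optimal for all $m$ and $n$, so it determines the worst-case spanner complexity for every non-integer spanning ratio. For simple polygons we also give a near-linear-time construction.

## 1. Introduction

Let $P$ be a polygonal domain with $m$ vertices, that is, a closed connected region bounded by disjoint simple polygons. Let $S\subset P$ be a set of $n\ge2$ sites, and let $d$ be the geodesic distance. A *geodesic $\tau$-spanner* is a graph $H$ on $S$ whose edges, called *links*, are shortest paths in $P$, and which satisfies $d_H\le\tau d$. In a *relaxed* spanner the links may be arbitrary paths. The *complexity* of a spanner is the total number of segments in its links.

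### Previous results

De Berg, van Kreveld and Staals [1] introduced spanner complexity. For fixed $k\ge1$ they obtain complexity $O(mn^{1/k}+n\log^2n)$ with the following spanning ratios.

| Domain | Links | Ratio in [1] | This paper |
|---|---|---|---|
| simple polygon | relaxed | $2k+\varepsilon$ | $2k+\varepsilon$ |
| simple polygon | geodesic | $2\sqrt2\,k$ | $2k+\varepsilon$ |
| with holes | relaxed | $6k$ | $2k+\varepsilon$ |
| with holes | geodesic | none | $2k+\varepsilon$ |

The conference version of [1] claimed ratio $2k+\varepsilon$ in the presence of holes. The full version withdraws this claim and poses it as an open problem. It also proves a lower bound of $\Omega(mn^{1/t})$ for ratios below $t+1$ when $m=\Omega(n)$.

The relevant later results are these.

- De Berg, Ophelders, Parada, Staals and Wulms [2] extend the constructions to Steiner points, with the same ratios.
- Bhore et al. [3] construct $(2+\varepsilon)$-spanners with $O(n)$ links, and hence complexity $O(mn)$. To my knowledge, no $o(mn)$ bound was known for geodesic links in domains with holes, for any constant ratio.
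- The spanning tree covers of Elkin and Shabat [4] can be combined with the tree spanners of [2] to reach ratio $2k+\varepsilon$ with holes. This gives only relaxed links and loses polylogarithmic factors.
- Bhore and Milenković [5] show that hop-diameter $t$ on the uniform line forces lightness $\Omega(n^{2/t})$. Inserted in the construction of [1], this raises the lower bound to $\Omega(mn^{2/t})$.

### New results

Write $\bar n=\min\{m,n\}$. Running times refer to the real RAM.

**Theorem 1.** *Fix an integer $t\ge1$ and $\varepsilon\in(0,1)$. Any $n$ sites in a polygonal domain with $m$ vertices have a geodesic $(t+\varepsilon)$-spanner of complexity*
$$O\big(n+m\,\bar n^{2/t}\big).$$
*It can be computed in polynomial time, and for $t\ge2$ it has $O(n+\bar n\operatorname{polylog}\bar n)$ links. The complexity bound is optimal for all $m$ and $n$, even for relaxed spanners in simple polygons.*

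Taking $t=2k$ solves the open problem of [1], with geodesic links and no logarithmic factors. Odd $t\ge3$ improves the trade-off even for relaxed spanners in simple polygons. For example, at ratio $3+\varepsilon$ the complexity drops from $O(mn)$ to $O(n+mn^{2/3})$. The upper bound is the new part. The lower bound is essentially that of [1] and [5], and a short proof is included.

Theorem 1 does not match the near-linear running time or the $O(n\log^2n)$ link count of [1]. In simple polygons we retain both.

**Theorem 2.** *Fix an integer $t\ge2$ and $\varepsilon\in(0,1)$. In a simple polygon, a geodesic $(t+\varepsilon)$-spanner with $O(n\log^2n)$ links and complexity $O(mn^{2/t}+n\log^2n)$ can be computed, as a list of pairs, in $O(n\log^2n+m\log n)$ time.*

For a ratio exactly equal to an integer $\tau\ge2$, the optimal exponent remains open between $2/\tau$ and $2/(\tau-1)$.

### Approach

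We cover all pairs of sites by clusters, each with a hub near the relevant shortest paths. An exchange argument then gives a cheap spanner on each cluster.

The difficulty, identified in [1], is that geodesics within many different clusters can pass around holes and share one expensive corridor. We overcome it by enclosing the clusters in regions of small overlap (Lemma 10). We then split them into a few classes whose geodesics are confined (Lemma 11).

## 2. A statement about planar graphs

In Sections 2 and 3, $G=(V,E)$ is a connected simple plane graph with at least four vertices, maximum degree at most 3, and positive edge lengths. We assume that every shortest path $\pi(u,v)$ is unique. Two shortest paths that meet therefore intersect in a common subpath. The set $S$ consists of $n\ge2$ leaves of $G$, called *terminals*.

We write $d$ for distance and $B(v,r)$ for a closed ball. For $C\subseteq S$, let $\operatorname{hull}(C)$ be the union of the paths $\pi(p,q)$ over distinct $p,q\in C$.

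**Theorem 3.** *For $\varepsilon\in(0,1)$ there is an indexed family of clusters $C\subseteq S$, each with a hub $o_C\in V$, with these properties.*

1. *Any two terminals $p,q$ lie in a cluster $C$ with $d(p,o_C)+d(o_C,q)\le(1+\varepsilon)d(p,q)$.*
2. *$\sum_C|C|\le n\,(2\varepsilon^{-1}\log n)^{O(1)}$.*
3. *For every edge $e$ and every $\gamma\in(0,1]$, we have $\sum_{C:\,e\in\operatorname{hull}(C)}|C|^\gamma=O_{\varepsilon,\gamma}(n^\gamma)$.*

We prove this in Section 3. To apply it, give the edges nonnegative *costs*, unrelated to their lengths. The cost of a link $pq$ is the total cost of $\pi(p,q)$.

The next lemma links sites to lighter centres, as in [1], and finishes with a clique when $t$ is odd, as in [5]. Its choice of centres needs no planarity.

**Lemma 4.** *Let $t\ge2$. Let $C$ be a set of $N$ terminals whose hull has cost $M$. Let $w:C\to\mathbb R_{\ge0}$ satisfy $d(p,q)\le w(p)+w(q)$. Then there is a graph $H$ on $C$ with $O(N)$ links, of total cost $O(tMN^{2/t})$, such that $d_H(p,q)\le t\,(w(p)+w(q))$ for all $p,q\in C$.*

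*Proof.* We use a classical fact about $T$-joins: any even set of terminals can be paired by edge-disjoint shortest paths. Indeed, take a pairing of minimum total length. If $\pi(p,q)$ and $\pi(p',q')$ share an edge, name their ends so that both traverse it in the same direction. Then the pairs $pp'$ and $qq'$ have smaller total length, a contradiction.

Put $k=\lfloor(t-1)/2\rfloor$, $g=N^{2/t}$, $s_i=N/g^i$ and $Y_0=C$. Note that $s_i\ge1$ for $i\le k$. In round $i=1,\dots,k$, start with $Y_i=\emptyset$ and scan $Y_{i-1}$ by increasing weight $w$. If the current terminal has a link of cost at most $M/s_i$ to a terminal already in $Y_i$, add one such link. Otherwise add the terminal to $Y_i$.

Every link between two members of $Y_i$ costs more than $M/s_i$. By the pairing fact, $\lfloor|Y_i|/2\rfloor<s_i$, so $|Y_i|\le3s_i$. Round $i$ therefore costs at most $3s_{i-1}M/s_i=3gM$. All rounds together add at most $N$ links.

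If $t=2k+1$, then $s_k=\sqrt g$, and we link all pairs in $Y_k$. If $t=2k+2$, then $s_k=g$, and we link the lightest member of $Y_k$ to all the others. Either way we add $O(g)$ links, each of cost at most $M$.

Each $p$ reaches some $p^*\in Y_k$ with $w(p^*)\le w(p)$ by at most $k$ links, each of length at most $2w(p)$. The final links give $d_H(p^*,q^*)\le(t-2k)(w(p)+w(q))$. Adding these bounds proves the lemma. ∎

Apply Lemma 4 to every cluster of Theorem 3, with $w(p)=d(p,o_C)$, and use property 3 with $\gamma=2/t$. This gives the following.

**Corollary 5.** *For fixed $t\ge2$ and $\varepsilon$, if $G$ has total cost at most $m$, then $S$ has a $(1+\varepsilon)t$-spanner with $O(n\operatorname{polylog}n)$ links and cost $O(mn^{2/t})$.*

## 3. Proof of Theorem 3

All hidden constants in this section are absolute unless marked otherwise.

### 3.1 Distance profiles

The following lemma is a form of the known VC-dimension bound for balls in planar graphs [6]; see also [7].

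**Lemma 6.** *Let $Y\subseteq V$ be covered by $k$ shortest paths, let $o\in V$, and let $L\ge2\eta>0$. Then $B(o,L)$ splits into $(kL/\eta)^{O(1)}$ classes such that any $p,q$ in one class satisfy*
$$|d(p,y)-d(q,y)|\le\eta\qquad\text{for all }y\in Y\cap B(o,L).$$

*Proof.* Choose $O(kL/\eta)$ points of $Y\cap B(o,L)$ that are within $\eta/3$ of every point of this set. Around each, take the balls whose radii are the multiples of $\eta/3$ up to $2L$. Classify vertices by the balls containing them. These classes have the required property. By the Sauer–Shelah lemma, it remains to show that no five balls $B(x_i,r_i)$ realise all $32$ membership patterns.

Suppose five balls do. Assign each vertex $u$ to the least index $i$ minimising $d(u,x_i)-r_i$. If $u$ is assigned to $i$, so is all of $\pi(u,x_i)$. A vertex lying only in ball $i$ is assigned to $i$. Hence cell $i$ is connected and contains $x_i$.

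Let $v$ lie in exactly the balls $i$ and $j$. If a vertex of $\pi(v,x_i)\cup\pi(v,x_j)$ is assigned to $l$, the triangle inequality puts $v$ in ball $l$. These two paths therefore lie in cells $i$ and $j$, so those cells are adjacent. The five cells form a $K_5$ minor, a contradiction. ∎

### 3.2 A hierarchy of hubs

We use the shortest-path separator theorem [8, 9]. For any nonnegative vertex weights, $G$ has two shortest paths whose removal leaves two vertex sets, with no edge between them, each carrying at most $2/3$ of the total weight.

**Regions.** We build a rooted tree of *regions* $R\subseteq V$, each with a shortest path $\lambda_R$ of $G$. The root is $V$, at depth $0$.

For a region $R$ of even depth, apply the separator theorem to $G$ with unit weights on $S\cap R$, obtaining paths $\lambda,\lambda'$. Set $\lambda_R=\lambda$. The only child of $R$ is $R'=R\setminus\lambda$, and $\lambda_{R'}=\lambda'$. The children of $R'$ are the intersections of $R'\setminus\lambda'$ with the two separated sets. Regions without terminals are discarded.

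Put $\Lambda_R=R\cap\lambda_R$ and $n_R=|S\cap R|$. The construction gives:

- **(R1)** The regions of depth $a$ are disjoint, there are at most $2^a$ of them, and each has $n_R=O(2^{-a/4}n)$.
- **(R2)** Every edge leaving $R$ ends in $\Lambda_{R'}$ for some proper ancestor $R'$ of $R$.
- **(R3)** The sets $\Lambda_R$ are disjoint, and their union contains $S$.

The vertices of the sets $\Lambda_R$ are called *hubs*.

**Levels.** Fix $R$ of depth $a$ with $\Lambda_R\ne\emptyset$, and identify $\Lambda_R$ isometrically with a subset of $\mathbb R$. Partition $\mathbb R$ into *cells* according to the nearest point of $\Lambda_R$, breaking ties to the left.

For $p\in S\cap R$, let $x_p$ be a nearest point of $\Lambda_R$, and let $h_p=d(p,x_p)$. Let $\nu_p$ be the probability measure on $\mathbb R$ with density
$$s\mapsto\frac{h_p}{2(h_p+|s-x_p|)^2},$$
or the point mass at $x_p$ if $h_p=0$. It gives mass at least $1/2$ to $[x_p-h_p,x_p+h_p]$. The *mass* of a point of $\Lambda_R$ is the measure of its cell under $\sum_p\nu_p$.

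Call $\Lambda_R$ the *block* of rank $0$. In a block of rank $b$, choose a median with respect to mass and give it *level* $(a,b)$. The nonempty parts on its two sides are blocks of rank $b+1$. Continue until every hub has a level. A block of rank $b$ has mass at most $2^{-b}n_R$. Over all regions, at most $2^{a+b}$ hubs have level $(a,b)$.

**Assigning pairs to hubs.** Order the levels lexicographically, and put
$$\delta_{a,b}=\frac{\varepsilon}{4(a+1)^2(b+1)^2}.$$
For a hub $o$ of level $(a,b)$, let $\varphi(o)=\sum_{(a',b')\le(a,b)}\delta_{a',b'}$, so $\varphi(o)<\varepsilon$. Assign each pair $\{p,q\}$ of distinct terminals to a hub $o$ minimising
$$d(p,o)+d(o,q)+\varphi(o)\,d(p,q).$$
Since $p$ is itself a hub,
$$d(p,o)+d(o,q)\le(1+\varepsilon)d(p,q).\tag{1}$$

The unique hub of level $(0,0)$ receives the cluster $S$. Any other hub is called *active* if some pair is assigned to it.

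For an active hub $o\in\Lambda_R$ of level $(a,b)$, let $Z$ consist of the sets $\Lambda_{R'}$ for all proper ancestors $R'$ of $R$, together with the hubs of smaller level in $\Lambda_R$. The set $Z$ is nonempty, depends only on $R$ and $b$, and is covered by $a+1$ shortest paths. Put
$$\delta=\delta_{a,b},\qquad\rho=d(o,Z),\qquad r=4\rho/\delta,\qquad\eta=\delta\rho/40.$$
We use three sets:

- $X_o$ is the set of terminals occurring in pairs assigned to $o$.
- $T_o$ is the tree $\bigcup_{p\in X_o}\pi(o,p)$.
- $U_o=\{v\in R: d(v,o)\le2r,\ d(v,Z)>\eta\}$ is the *territory* of $o$.

A shortest path between terminals of $X_o$ is *safe* if its distance from $Z$ exceeds $\eta$, and *risky* otherwise. Two terminals *agree on* $Y$ if their distances to each vertex of $Y\cap B(o,3r)$ differ by at most $\eta$.

**Lemma 7.**

(a) *$T_o\subseteq B(o,r)$ and $d(T_o,Z)\ge5\eta$. The tree $T_o$ and all safe paths lie in $U_o$.*

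(b) *Let $\{p,q\}$ be assigned to $o$. If $p',q'\in X_o$ agree with $p,q$, respectively, on $Z\cup\{o\}$, then $\pi(p',q')$ is safe.*

(c) *Let $D\subseteq T_o$. If $p,q\in X_o$ agree on $Z\cup D$ and $\pi(p,q)$ is risky, then $\pi(p,q)$ avoids $D$.*

*Proof.* Write $e_{pq}(z)=d(p,z)+d(z,q)-d(p,o)-d(o,q)$. Let $\{p,q\}$ be assigned to $o$, and let $z\in Z$. Since $\varphi(o)-\varphi(z)\ge\delta$, the choice of $o$ gives $e_{pq}(z)\ge\delta\,d(p,q)$.

For $z$ nearest to $o$ we have $e_{pq}(z)\le2\rho$. Hence $d(p,q)\le2\rho/\delta$, and (1) gives $d(p,o)\le r$.

For every $z\in Z$, the triangle inequality and (1) also give $e_{pq}(z)\ge2\rho-4d(p,q)$. Use this bound when $d(p,q)\le\rho/4$, and the bound $\delta\,d(p,q)$ otherwise. We get
$$e_{pq}(z)\ge\delta\rho/4=10\eta.\tag{2}$$

(a) For $y\in\pi(o,p)$ we have $e_{pq}(z)\le2d(y,z)$, so $d(y,Z)\ge5\eta$. A shortest path between two points of $B(o,r)$ lies in $B(o,2r)$. Finally, $T_o$ together with the safe paths is connected, contains $o$ and avoids $Z$. By (R2) it lies in $R$.

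(b) Suppose $z\in Z$ is within $\eta$ of $\pi(p',q')$. Then $z\in B(o,3r)$ and $e_{p'q'}(z)\le2\eta$. Agreement gives $e_{pq}(z)\le6\eta$, contradicting (2).

(c) Take $u\in\pi(p,q)$ and $z\in Z$ with $d(u,z)\le\eta$, and suppose $y\in\pi(p,q)\cap D$. Let $f(v)=d(p,v)-d(q,v)$. Then $|f(y)|\le\eta$ and $|f(u)|\le|f(z)|+2\eta\le3\eta$. Both $u$ and $y$ lie on $\pi(p,q)$, so $2d(u,y)=|f(u)-f(y)|\le4\eta$. Thus $d(y,z)\le3\eta$, contradicting (a). ∎

### 3.3 Two counting lemmas

**Lemma 8.** *The territory $U_o$ meets the territories of $O(\delta^{-5})$ active hubs of the same level.*

*Proof.* Suppose $v\in U_o\cap U_{o'}$. By (R1), the two hubs have the same region and hence the same $Z$. We have $\delta\rho/40<d(v,Z)\le9\rho/\delta$, and likewise for $\rho'=d(o',Z)$. So $\rho$ and $\rho'$ are within a factor $360/\delta^2$ of each other, and $d(o,o')=O(\rho/\delta^3)$.

On the line containing $\Lambda_R$, any two hubs of this level have a point of $Z$ between them. The possible hubs $o'$ are therefore pairwise $\Omega(\delta^2\rho)$ apart. As they lie in an interval of length $O(\rho/\delta^3)$, there are $O(\delta^{-5})$ of them. ∎

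**Lemma 9.** $|X_o|=O(\delta^{-6}2^{-b}n_R)$.

*Proof.* Call $x\in\Lambda_R$ *good* if $d(x,o)\le2r$ and $d(x,Z)\ge4\eta$. The hub $o$ is good.

The blocks of rank $b$ are the maximal runs of consecutive points of $\Lambda_R$ outside $Z$. Good points in different blocks are at least $8\eta$ apart, so $O(r/\eta)$ blocks contain a good point. Let $W$ be the union of the cells of the points in these blocks. Then
$$\sum_{p\in X_o}\nu_p(W)=O(r/\eta)\,2^{-b}n_R.$$

For every good $x$ we have $[x-\eta,x+\eta]\subseteq W$. Indeed, a point of this interval has its nearest point of $\Lambda_R$ within $2\eta$ of $x$, and hence in the block of $x$.

Let $p\in X_o$. By Lemma 7(a), $h_p\le r$, $d(x_p,o)\le2r$ and $d(p,Z)\ge5\eta$. If $h_p\le\eta$, then $x_p$ is good and $\nu_p(W)\ge1/2$. If $h_p>\eta$, the density of $\nu_p$ on $[o-\eta,o+\eta]$ is at least $\eta/(32r^2)$. In both cases $\nu_p(W)=\Omega(\eta^2/r^2)$. The lemma follows because $r/\eta=160/\delta^2$. ∎

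Lemma 8 bounds the overlap of safe paths belonging to different hubs. The next two lemmas handle risky paths.

### 3.4 Enclosures

Fix a simple plane triangulation $G^+\supseteq G$ on the vertex set $V$. Distances and shortest paths still refer to $G$. For a set $\Phi$ of faces of $G^+$, let $\partial\Phi$ be the graph of edges with exactly one incident face in $\Phi$. All degrees in $\partial\Phi$ are even.

Call $\Phi$ an *enclosure* of a tree $T$ if the following hold.

- Every face incident to a vertex of $T$ belongs to $\Phi$.
- $\partial\Phi$ is a union of $O(1)$ edge-disjoint paths, called *walls*. Each wall is a single edge of $G^+$ or a shortest path of $G$, and its inner vertices have degree 2 in $\partial\Phi$.

**Lemma 10.** *Let $T_1,\dots,T_J$ be vertex-disjoint trees in $G$, each a union of shortest paths from its root. They have enclosures $\Phi_1,\dots,\Phi_J$ such that every face lies in $O(1+\log J)$ of them.*

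*Proof.* If $J\le2$, use the set of all faces. For $J\ge3$ we enclose at least half of the trees, using each face at most three times. Repeating this with only the remaining trees proves the lemma.

Extend the trees to a spanning forest $F$ by adding a shortest-path forest grown from $\bigcup_jV(T_j)$. Let $F_j$ be the component containing $T_j$. Every path in $F$ is a concatenation of at most four shortest paths.

Let $Q$ be the subgraph of the dual of $G^+$ that contains all faces, and the arcs dual to edges outside $F$. It is connected, because $F$ is acyclic, and its maximum degree is at most 3. It has $2|V|-4$ nodes and $2|V|-6+J$ arcs.

Repeatedly deleting leaves from $Q$ therefore leaves a graph with exactly $2(J-2)$ nodes of degree 3, which we call *branch nodes*. They are joined by $3(J-2)$ chains. A *tile* is either a single branch node or a component of $Q$ minus the branch nodes. A tile of the second kind is the interior of a chain together with its pendant trees. So there are at most $5J$ tiles. Each induces a tree in $Q$, and at most three arcs leave it.

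Gluing the triangles of a tile along this tree gives a triangulated polygon. Its boundary traces a closed walk in $G^+$ that visits all vertices of the tile and uses edges outside $F$ at most three times. Hence each tile touches at most three components $F_j$.

Let $\Phi_j$ be the union of the tiles touching $F_j$. Each face lies in at most three of these sets, and at least half of the sets consist of at most 30 tiles.

For such a set, $\partial\Phi_j$ has at most 90 edges outside $F$. Its other edges form a subforest of $F$. Since degrees in $\partial\Phi_j$ are even, every leaf of this subforest is an end of one of those 90 edges. Cut the subforest at these ends and at its branching vertices, and split each resulting path into at most four shortest paths. Together with the edges outside $F$, this gives $O(1)$ walls. ∎

### 3.5 Confining risky paths

**Lemma 11.** *Let $o$ be an active hub of level $(a,b)$, and let $\Phi$ be an enclosure of $T_o$. Then $X_o$ splits into $((a+1)/\delta)^{O(1)}$ classes such that, for distinct $p,q$ in one class:*

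1. *$p$ and $q$ agree on $Z\cup\{o\}$;*
2. *if $\pi(p,q)$ is risky, each of its edges is incident to a face of $\Phi$.*

*Proof.* **The classes.** Consider each wall $\mu$ that has inner vertices and meets $\operatorname{hull}(X_o)$. Let $x_0^\mu$ and $x_1^\mu$ be its first and last vertices in that hull. For $i=0,1$, choose a shortest path $\pi_i^\mu$ between two terminals of $X_o$ that contains $x_i^\mu$. Define:

- $D\subseteq T_o$ is the tree consisting of $o$ and the shortest paths from $o$ to both ends of every chosen path.
- $K$ consists of all the vertices $x_i^\mu$ and the ends of all walls.
- $\Gamma$ is the union of $D$, the chosen paths, and the walls with inner vertices.

The set $K$ has $O(1)$ vertices. It lies on $\partial\Phi$, so it is disjoint from $X_o$.

The graph $\Gamma\subseteq G$ is a union of $O(1)$ shortest paths. Any two of them meet in at most one subpath, so $\Gamma$ has $O(1)$ faces. Terminals are leaves of $G$, so only $O(1)$ terminals lie on $\Gamma$. Put each terminal of $X_o$ on $\Gamma$ in its own class.

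Classify every other $p\in X_o$ by:

- its class in Lemma 6, for $Y=Z\cup D$ and $L=3r$;
- the last edge of $\pi(p,x)$, for each $x\in K$;
- the face of $\Gamma$ containing $p$.

Since $G$ has maximum degree 3, the last two items have $O(1)$ possible values. This proves the bound on the number of classes and assertion 1.

**Crossing parity.** Let $\pi=\pi(p,q)$ be risky, with $p\neq q$ in one class. By Lemma 7(c), $\pi$ avoids $D$. It also avoids $K$: if $x$ is an inner vertex of $\pi$, then $\pi(p,x)$ and $\pi(q,x)$ end in different edges.

Push $\pi$ slightly to its left, keeping its ends fixed. Apart from its ends, the resulting curve $\tilde\pi$ meets $G$ only where it crosses edges attached to the left of $\pi$. For a walk $W$ in $\Gamma$, let $\chi(W)$ be its number of crossings with $\tilde\pi$, modulo 2.

The function $\chi$ is additive and vanishes on walks disjoint from $\pi$. It also vanishes on closed walks. Indeed, $\tilde\pi$ can be closed up inside the face of $\Gamma$ containing $p$ and $q$, and two closed plane curves cross an even number of times.

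**No wall is crossed.** Suppose $\pi$ meets a wall $\mu$. Since $\pi$ avoids $K$, the wall has inner vertices. Since $\pi\subseteq\operatorname{hull}(X_o)$, the vertices $x_i=x_i^\mu$ and paths $\pi_i=\pi_i^\mu$ are defined, and $\pi\cap\mu$ is a subpath strictly between $x_0$ and $x_1$.

Closing $\pi_i$ through $D$ shows that $\chi(\pi_i)=0$. The vertex $x_i$ cuts $\pi_i$ into two halves. The intersection $\pi\cap\pi_i$ is empty or connected, and it misses $x_i$, so one half is disjoint from $\pi$. Hence $\chi$ vanishes on both halves.

Now form the closed walk consisting of $\mu[x_0,x_1]$, a half of $\pi_1$, a path in $D$, and a half of $\pi_0$. It shows that $\chi(\mu[x_0,x_1])=0$. Thus $\mu$ joins and leaves $\pi$ on the same side of $\pi$. Equivalently, $\pi$ joins and leaves $\mu$ on the same side of $\mu$.

The inner vertices of $\mu$ have degree 2 in $\partial\Phi$. So all faces along one side of $\mu$ belong to $\Phi$, and none along the other side do. The path $\pi$ starts in the interior of $\Phi$, avoids the ends of the walls, and crosses no wall. It therefore stays in the closure of $\Phi$. ∎

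### 3.6 The clusters

Fix a level $(a,b)$ and put $\kappa=(a+b+2)/\varepsilon$. By Lemma 8 and greedy colouring, its active hubs split into $O(\delta^{-5})$ families with pairwise disjoint territories. Within a family the trees $T_o$ are disjoint, and there are at most $2^{a+b}$ of them. Apply Lemma 10 to each family, and then apply Lemma 11 to each hub $o$ and its enclosure $\Phi_o$.

Let $A,B$ be classes of $X_o$, possibly equal. If some pair assigned to $o$ has one terminal in $A$ and the other in $B$, make $A\cup B$ a cluster with hub $o$. With the cluster $S$ at level $(0,0)$, inequality (1) gives property 1 of Theorem 3.

Shortest paths between $A$ and $B$ are safe by Lemma 7(b). A shortest path within $A$ or within $B$ is either safe or confined by Lemma 11. So every edge of $\operatorname{hull}(A\cup B)$ has both ends in $U_o$ or is incident to a face of $\Phi_o$.

Each hub has $\kappa^{O(1)}$ clusters. Lemmas 8–10 and (R1) now give, at level $(a,b)$:

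- every edge lies in the hulls of $\kappa^{O(1)}$ clusters;
- every terminal lies in $\kappa^{O(1)}$ clusters;
- every cluster has at most $\kappa^{O(1)}2^{-(a+b)/4}n$ terminals.

In particular, clusters exist only when $a+b=O(\log(n/\varepsilon))$, which gives property 2. There are $j+1$ levels with $a+b=j$, so the sum in property 3 is at most
$$n^\gamma\sum_{j\ge0}\big((j+2)/\varepsilon\big)^{O(1)}\,2^{-\gamma j/4}=O_{\varepsilon,\gamma}(n^\gamma).$$
This proves Theorem 3. ∎

## 4. The upper bound in Theorem 1

We first reduce the number of sites to $O(m)$, using Clarkson's cone graph [10].

**Lemma 12.** *There are a set $S'\subseteq S$ of $O(m/\varepsilon)$ sites and $O(n/\varepsilon)$ one-segment links with the following property. For $\tau\ge1$, adding these links to any $\tau$-spanner of $S'$ gives a $(1+\varepsilon)^2\tau$-spanner of $S$.*

*Proof.* Call the sites and the vertices of $P$ *nodes*, and put $\alpha=\varepsilon/(1+\varepsilon)$. At each node $x$, divide the directions leading into $P$ into $O(1/\varepsilon)$ closed cones of angle at most $\alpha$. In each cone, add an arc from $x$ to a nearest other visible node, if there is one.

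We claim that any node $x$ has a directed path to any node $z$ of length at most $d(x,z)/(1-\alpha)=(1+\varepsilon)d(x,z)$. Use induction on $d(x,z)$. If a geodesic from $x$ to $z$ bends, split it at the bend.

Otherwise $x$ sees $z$. Let $xy$ be the arc in a cone containing $z$, and take $y'\in xz$ with $|xy'|=|xy|$. The triangle $xyy'$ lies in $P$. To see this, grow a homothetic copy of it from $x$. As $xy$ and $xy'$ lie in $P$, the growth could be stopped early only by a vertex of $P$. That vertex would be visible, in the cone, and closer than $y$. Hence
$$d(y,z)\le|yy'|+|y'z|\le|xz|-(1-\alpha)|xy|,$$
and induction proves the claim.

Take as links all arcs joining two sites. Let $S'$ consist of the sites that are vertices of $P$ or heads of arcs leaving vertices of $P$.

Consider sites $p,q$. If the directed path from $p$ to $q$ uses only sites, we are done. Otherwise it contains a vertex $v$ of $P$ with $d(p,v)+d(v,q)\le(1+\varepsilon)d(p,q)$.

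Take the directed paths from $v$ to $p$ and from $v$ to $q$. Their maximal suffixes consisting of sites start at some $p',q'\in S'$. The lengths of these suffixes, plus $d(p',q')$, total at most $(1+\varepsilon)^2d(p,q)$. Join $p'$ to $q'$ through the spanner of $S'$. ∎

Let $n'=|S'|=O(\bar n)$. We may assume $n'\ge2$. For $t=1$, link all pairs of $S'$, at complexity $O(m\bar n^2)$.

For $t\ge2$, overlay one geodesic for each pair of $S'$. This gives a plane straight-line graph whose vertices include the sites of $S'$, the bends and the crossings. Every shortest path between sites in this graph is a geodesic of $P$. Give all its edges cost 0, and modify it as follows.

1. At each graph vertex $v$ that is a reflex vertex of $P$, bisect the interior angle of $P$. Replace $v$ by two vertices, one for the edges in each half, joined by an edge of length 0 and cost 1. Each half has angle less than $\pi$, so a geodesic that bends at $v$ must use the new edge.
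2. Attach each site as a new leaf, and expand vertices of degree greater than 3 into plane subcubic trees. These new edges have length 0 and cost 0.
3. Add $\xi2^{-i}$ to the length of the $i$th edge, for a sufficiently small $\xi>0$. Shortest paths become unique and remain shortest for the unperturbed lengths. Distances between sites grow by a factor of at most $1+\varepsilon$.

The result satisfies the assumptions of Section 2 and has total cost at most $m$. Geodesics bend only at reflex vertices, so a link of cost $c$ corresponds to a geodesic with at most $c+1$ segments.

Corollary 5 and Lemma 12 now give a geodesic spanner of $S$ with ratio $(1+\varepsilon)^4t$. It has $O(n+\bar n\operatorname{polylog}\bar n)$ links and complexity
$$O\big(n+\bar n\operatorname{polylog}\bar n+m\bar n^{2/t}\big)=O\big(n+m\bar n^{2/t}\big),$$
where we used $\bar n\le m$. Rescaling $\varepsilon$ gives ratio $t+\varepsilon$. The auxiliary graph has polynomial size, and every step of the construction takes polynomial time. ∎

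## 5. Simple polygons: proof of Theorem 2

As in [1], assume that vertices and sites have distinct $x$-coordinates. We use two routines from that paper.

- After $O(m+n\log(m+n))$ preprocessing, a vertical chord $\lambda$ splitting the sites in a constant ratio can be found in linear time [1, §3.3]. By a slight shift, we may assume it contains no vertex or site.
- For a fixed direction, one can find for every site the point of $\lambda$, if any, at which its geodesic arrives in that direction, together with the distance. This takes $O(m+n\log m)$ time [1, §6].

Our main change is to use the same direction on both sides of $\lambda$. This separates the clusters by chords and so permits geodesic links.

**A fast version of Lemma 4.** Order the sites by a preorder traversal of the dual tree of the vertical decomposition. The one or two vertical chords at a reflex vertex $v$ cut $P$ into geodesically convex pieces in which $v$ is not reflex. The order therefore splits into at most five intervals such that no geodesic between sites of one interval bends at $v$.

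In round $i$ of Lemma 4, cut $Y_{i-1}$ into consecutive groups of $\lceil g\rceil$ sites. Link each group to its lightest member, and let $Y_i$ consist of these members. Then $|Y_i|\le2s_i$, and in each round only four groups can have links that bend at $v$. The final step and the distance bound are unchanged. So a sorted cluster of $N$ sites takes $O(N)$ time and receives $O(N)$ links, of which $O(N^{2/t})$ bend at any given vertex.

**Projections.** Parametrise $\lambda$ by height $y$, and put $f_p(y)=d(p,y)$. The geodesic metric of a simple polygon is CAT(0). Thus $f_p$ is convex and 1-Lipschitz, and $f_p(y)^2-y^2$ is convex.

For each multiple $\alpha$ of $\varepsilon$ in $(-1,1)$, define $y_p$ as follows. If $p$ is in the left subpolygon, $y_p$ minimises $f_p(y)-\alpha y$. If $p$ is in the right subpolygon, it minimises $f_p(y)+\alpha y$. The minimiser is unique, since otherwise $f_p^2-y^2$ would be strictly concave on an interval.

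If $y_p$ is interior to $\lambda$, it is the point at which the geodesic from $p$ arrives parallel to $u=(\sqrt{1-\alpha^2},\alpha)$. So the second routine, together with the distances to the ends of $\lambda$, computes all the $y_p$.

**Lemma 13.** *If $p$ is left of $\lambda$ and $q$ is right of $\lambda$, then for some $\alpha$,*
$$f_p(y_p)+|y_p-y_q|+f_q(y_q)\le(1+\varepsilon)d(p,q).$$

*Proof.* The geodesic from $p$ to $q$ crosses $\lambda$ at a minimiser $x$ of $f_p+f_q$. By convexity, there is $\beta\in[-1,1]$ such that $x$ minimises both $f_p-\beta y$ and $f_q+\beta y$. By symmetry assume $\beta\ge0$. Choose $\alpha\ge0$ with $0\le\beta-\alpha\le\varepsilon$. Then $h=x-y_p\ge0$.

If $h>0$, the right derivative of $f_p$ at $y_p$ is at least $\alpha$, and its left derivative at $x$ is at most $\beta$. Convexity of $f_p^2-y^2$ and the Lipschitz bound give
$$h\le\beta f_p(x)-\alpha f_p(y_p)\le\varepsilon f_p(x)+\alpha h.$$
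Minimality gives $f_p(y_p)\le f_p(x)-\alpha h$. Hence $f_p(y_p)+h\le(1+\varepsilon)f_p(x)$, which also holds if $h=0$. Reflecting $y$ gives the same bound for $q$. Add the two bounds. ∎

**Clusters.** For each $\alpha$, start with the cluster of all sites. Let $o$ be a median of its values $y_p$. Apply the fast version of Lemma 4 with
$$w(p)=f_p(y_p)+|y_p-o|\ge d(p,o).$$
Then recurse on $\{p:y_p<o\}$ and $\{p:y_p>o\}$.

Every pair $p,q$ lies in a cluster whose median is between $y_p$ and $y_q$, inclusive. By Lemma 13, pairs separated by $\lambda$ have ratio at most $(1+\varepsilon)t$. To handle the other pairs, recurse on the two subpolygons of $\lambda$.

**Complexity.** Suppose both subclusters at $o$ are nonempty. Then $o$ is interior to $\lambda$. Let $\sigma$ be the chord through $o$ parallel to $u$.

Every $z\in\sigma$ has $y_z=o$. By the triangle inequality, every $z$ on the geodesic from $p$ to $y_p$ has $y_z=y_p$. This geodesic thus avoids $\sigma$ whenever $y_p\ne o$, so $\sigma$ separates the two subclusters.

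The two sides of a chord are geodesically convex, and a vertex $v$ is reflex in at most one of them. In each of the two recursions, links bending at $v$ therefore arise along a single branch. Sizes decrease geometrically along a branch, so $O(n^{2/t})$ links bend at $v$ in total. There are $O(n\log^2n)$ links, so the complexity is $O(mn^{2/t}+n\log^2n)$.

Each of the $O(\log n)$ levels of the outer recursion takes $O(m+n\log(m+n))=O(m+n\log n)$ time. Rescaling $\varepsilon$ completes the proof. ∎

## 6. The lower bound in Theorem 1

The next lemma is the fixed-$t$ case of the bound of Bhore and Milenković [5], and the proof follows their induction.

**Lemma 14.** *Fix $t\ge1$. Consider a graph whose vertices lie on the real line. Suppose it has $N\ge2$ marked vertices, any two of which are at least 1 apart and joined by a path of at most $t$ edges. Then its total edge length is $\Omega(N^{1+2/t})$.*

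*Proof.* We may assume $N$ is large. For $t=1$, all marked pairs are edges, with total length $\Omega(N^3)$.

For $t=2$, call an edge long if its length is at least $N/8$. If some marked vertex has no long edge, then every marked vertex at distance at least $N/4$ from it has one. In either case there are $\Omega(N)$ long edges.

For $t\ge3$, put $\ell=N^{2/t}$. If half of the marked vertices have an edge of length at least $\ell$, we are done. Otherwise choose $N'\ge N/(8\ell)$ marked vertices that have no such edge and are pairwise at least $3\ell$ apart.

For each chosen $p$, collapse $[p-\ell,p+\ell]$ to a point and identify the vertices in it. No edge becomes longer. The chosen vertices are now pairwise at least $\ell$ apart and joined by paths of at most $t-2$ edges. By induction and scaling, the total length is $\Omega(\ell\,N'^{\,t/(t-2)})=\Omega(\ell N)$. ∎

We apply the lemma to a comb, as in [1]. Connectivity already forces complexity $\Omega(n)$, so assume $m$ exceeds a suitable constant. Choose $2\le N\le n$ with $N=\Theta(\bar n)$, and an integer $s=\Theta(m/N)$.

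Take an $x$-monotone zigzag with $Ns$ peaks and tiny total length. Attach an upward spike of length 1 at every $s$th peak. Thicken this tree very slightly into a simple polygon with at most $m$ vertices. Put a site at each tip, and put all remaining sites very near the first tip.

Distances between sites in different spikes are arbitrarily close to 2. Since $\varepsilon<1$, a path of ratio at most $t+\varepsilon$ between such sites uses at most $t$ links that change spikes. Any path from spike $i$ to spike $j$ has $\Omega(s|i-j|)$ segments.

Identify the sites of spike $i$ with the point $i\in\mathbb R$. Lemma 14 shows that every relaxed $(t+\varepsilon)$-spanner has complexity $\Omega(sN^{1+2/t})=\Omega(m\bar n^{2/t})$. This completes the proof of Theorem 1. ∎
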